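# General Solution and Late-Time Attractor of Viscous Ricci Dark Energy in Ruban's Space-Time in Brans–Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Brans–Dicke field equations for dark matter and viscous Ricci dark energy in Ruban's space-time. The scalar field depends on time, and no relation is assumed between it and the metric potentials, or between the potentials themselves. There are two classes of solutions. The inhomogeneous ones have $\phi\propto R^{1/(1+\omega)}$, are given by hypergeometric functions, and never accelerate at late times. The homogeneous ones are given by quadratures with one free function, and include closed-form curved models that pass from deceleration to acceleration. We then impose $p_{de}=w\rho_{de}$ with viscosity $\xi_0+\xi_1\dot a/a+\xi_2\ddot a/\dot a$ and prove a global attractor theorem for $\omega>3$. In an explicit parameter range, every initially expanding solution with $\kappa\le0$ and non-negative density becomes isotropic and accelerates. The same holds for $\kappa=1$ if the initial curvature is small. The range includes models with $0<v_s^2\le1$.

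## 1 Introduction

The expansion of the Universe is accelerating [1]. A model of this phenomenon is more convincing if acceleration and isotropy arise from a wide set of initial conditions. Brans–Dicke theory (BDT) [2] is the simplest setting in which to study this question with a varying gravitational coupling. Solar-system measurements require its parameter $\omega$ to exceed about $4\times10^4$ [3].

Gao et al. [4] proposed a dark energy density proportional to the Ricci scalar. Feng and Li [5] added bulk viscosity, obtaining viscous Ricci dark energy (VRDE). The viscosity law used below is due to Ren and Meng [6]. Feng [7] studied Ricci dark energy in BDT with $\phi\propto a^n$, satisfying the scalar equation approximately. Santhi and Sobhanbabu [8] studied an axially symmetric VRDE model.

For constant viscosity in isotropic BDT, Johri and Sudharsan [9] and Pimentel [10] found exact solutions, including inflationary ones. Chakraborty and Debnath [11] obtained anisotropic viscous solutions by assuming power laws. Anisotropic barotropic models were integrated in [12], using rates weighted by $\phi$ and the volume, as we do below. Our attractor theorem follows the pattern of the no-hair theorems of Wald and of Kitada and Maeda [13].

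Ruban's space-time [14] is an inhomogeneous extension of the Kantowski–Sachs geometry, and belongs to the Szekeres–Szafron family [15]. Banerjee et al. [16] gave Szekeres models of BDT in Dicke's revised units with a prescribed scalar field. Barrow and Paliathanasis [17] found that a minimally coupled time-dependent scalar makes the Kantowski–Sachs-like branch homogeneous. The same was found in Weyl integrable gravity [18].

The closest work is that of Vijayasanthi, Chinnappalanaidu and Srivani Madhu [19]. They assumed that shear is proportional to expansion and that $\phi\propto a^n$, and proposed three VRDE models in Ruban's space-time. These models stay anisotropic and have negative squared sound speed. We keep their matter content and remove both assumptions. To our knowledge, the resulting classification (Theorems 1 and 2), the curved accelerating solutions (Proposition 2) and the global attractor theorem (Theorem 3) are new. We claim no novelty for the isotropic constant-viscosity solutions that appear as special or limiting cases.

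Section 2 reduces the field equations. Section 3 solves them and proves the attractor theorem. Section 4 examines the geometrical parameters, and Section 5 concludes.

## 2 Metric and field equations

Ruban's line element is
$$ds^2=dt^2-Q^2(x,t)\,dx^2-R^2(t)\,(dy^2+h^2dz^2),\tag{1}$$
where $h=\sin y,\ y,\ \sinh y$ for $\kappa=1,0,-1$. As in the field equations of [19], we take $\phi=\phi(t)$. The functions $Q,R,\phi$ are smooth and positive on a coordinate rectangle, and $\omega>0$. Put
$$u=\frac{\dot Q}{Q},\quad v=\frac{\dot R}{R},\quad f=\frac{\dot\phi}{\phi},\quad H=\frac{\dot a}{a}=\frac{u+2v}{3},\quad q=-1-\frac{\dot H}{H^2},$$
$$\Phi=\frac{\phi}{8\pi},\quad \varepsilon=\frac1{1+\omega},\quad \mu=2\omega+3,\quad \nu=\frac\omega\mu .$$

The total density is $\rho=\rho_m+\rho_{de}$ and the effective pressure is $P=p_{de}-3\xi H$, where
$$\rho_{de}=3\alpha(\dot H+2H^2),\qquad \xi=\xi_0+\xi_1\frac{\dot a}{a}+\xi_2\frac{\ddot a}{\dot a},\qquad\alpha>0.\tag{2}$$

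The field equations are
$$2\dot v+3v^2+\frac{\kappa}{R^2}+\frac\omega2f^2+2vf+\dot f+f^2=-\frac P\Phi,\tag{3}$$
$$\dot u+u^2+\dot v+v^2+uv+\frac\omega2f^2+(u+v)f+\dot f+f^2=-\frac P\Phi,\tag{4}$$
$$2uv+v^2+\frac\kappa{R^2}-\frac\omega2f^2+3Hf=\frac\rho\Phi,\tag{5}$$
$$\mu(\dot f+f^2+3Hf)=\frac{\rho-3P}{\Phi}.\tag{6}$$
They imply $\dot\rho+3H(\rho+P)=0$. As in [19], only the total fluid is required to be conserved.

Define $L[X]=\dot X+(3H+f)X$. The sum of (3) and (5) is
$$2L[v]+\frac{2\kappa}{R^2}+L[f]=\frac{\rho-P}{\Phi}.\tag{7}$$
Now subtract (3) from (4), and combine (7) with (6). This shows that (3)–(6) are equivalent to (5) together with
$$L[u-v]=\kappa/R^2,\tag{8}$$
$$L[3u-\omega f]=\rho/\Phi,\tag{9}$$
$$L[u-(1+\omega)f]=P/\Phi.\tag{10}$$

Equations (5) and (10) give $\rho$ and $P$, and (2) then gives $\rho_{de}$, $\rho_m$ and $p_{de}$. The functions $Q,R,\phi$ must therefore satisfy two conditions, (8) and (9).

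Where $H\ne0$ we use expansion-normalized variables [20]:
$$n=\frac fH,\quad \Sigma=\frac{u-v}{3H},\quad K=-\frac{\kappa}{3R^2H^2},\quad \Omega=\frac{\rho}{3\Phi H^2},\quad \Pi=\frac{P}{3\Phi H^2}.\tag{11}$$
Equation (5) becomes
$$\Omega+K=1+n-\frac\omega6n^2-\Sigma^2\ \le\ 1+\frac3{2\omega}=\frac1{2\nu}.\tag{12}$$
From (9) and (10), $\mu\Phi L[u]=(1+\omega)\rho-\omega P$. Since $H=u-\frac23(u-v)$ and $L[H]=(2+n-q)H^2$, we obtain
$$q=\hat q+3\nu\Pi,\qquad \hat q=2+n-(1+\nu)\Omega-2K.\tag{13}$$

The following result shows why the assumptions of [19] must be dropped.

**Proposition 1.** *Suppose that $u=mv\neq0$ with a constant $m>0$, $m\neq1$, and that $n$ is constant. Then $q$ is constant. If $\kappa=0$, then also $\rho=P=0$.*

*Proof.* Here $\Sigma=(m-1)/(m+2)$ is a nonzero constant in $(-\frac12,1)$. Put $\ell=2+n-q$. Equation (8) gives $K=-\Sigma\ell$, and (9) and (12) then give
$$(3+3\Sigma-\omega n)\,\ell=3\left(1+n-\tfrac\omega6n^2-\Sigma^2\right).$$
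If the coefficient of $\ell$ vanished, then $n>0$ and the right side would equal $3(1-\Sigma)(1+\Sigma+n/2)>0$, a contradiction. Hence $\ell$ is constant. If $\kappa=0$, then $\ell=0$, and the left sides of (9) and (10) vanish. ∎

The models of [19] with $\kappa=\pm1$ obey these assumptions and have non-constant $q$. They therefore cannot satisfy all of (3)–(6). In that work $R$ is determined from the two pressure equations alone, whereas (6) is a further condition.

## 3 Solutions of the field equations

If $u_x\equiv0$, then $Q$ is a function of $x$ times a function of $t$, and a change of the coordinate $x$ removes the first factor. This applies, for example, to $Q=(xR)^m$. Otherwise the expansion scalar varies in space, and we call the solution *inhomogeneous*.

### 3.1 Model–I: the inhomogeneous solutions

Put $\lambda=1+\varepsilon$.

**Theorem 1.** *The inhomogeneous solutions of (3)–(6) are exactly those with*
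$$\phi=\phi_0R^{\varepsilon},\qquad 2R\ddot R+\lambda\dot R^2=-\frac{4\kappa}{\lambda+1},\qquad Q=A(x)Q_1(t)+B(x)Q_2(t),\tag{14}$$
*where the ratio $A:B$ is not constant and $Q_1,Q_2$ are independent solutions of*
$$\ddot Q+\lambda v\dot Q=\left[\dot v+(\lambda+1)v^2+\kappa/R^2\right]Q.\tag{15}$$
*Their pressure and density are*
$$P=\frac{\kappa\Phi}{R^2},\qquad \frac\rho\Phi=(\lambda+1)\,v\left(u+\frac\lambda2v\right)+\frac\kappa{R^2}.\tag{16}$$

*Proof.* By (3), $P$ depends only on $t$. Let $D=(1+\omega)f-v$. Subtracting (10) from (8) gives
$$\dot D+(u+2v+f)D=\kappa/R^2-P/\Phi .$$
Only $u$ can depend on $x$ here, so $Du_x=0$.

Differentiating (8) in $x$ gives $\partial_tu_x=-(2u+v+f)u_x$. Thus if $u_x\ne0$ at one point, it is nonzero along the whole world line through that point. Hence $D\equiv0$, so $\phi=\phi_0R^\varepsilon$ and $P=\kappa\Phi/R^2$. With $f=\varepsilon v$ and $\omega\varepsilon=1-\varepsilon$, equation (3) becomes the equation for $R$ in (14). Equation (8) becomes (15), and (5) gives $\rho$.

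Conversely, (14)–(16) give (3), (5) and (8) by substitution. Since $D=0$, equation (10) coincides with (8). Adding (10) to (7) and using (8) gives (9). Finally, $u_x\equiv 0$ exactly when $A:B$ is constant. ∎

These equations can be integrated. The equation for $R$ has the first integral
$$\dot R^2=MR^{-\lambda}-\kappa k,\qquad k=\frac4{\lambda(\lambda+1)}.$$
For $M\neq0$, put $Z=\kappa kR^\lambda/M$ and $\vartheta=R\,d/dR$. Then
$$\left(v^2,\ \dot v,\ \kappa/R^2\right)=MR^{-\lambda-2}\left(1-Z,\ Z-1-\lambda/2,\ Z/k\right),$$
and (15) becomes the hypergeometric equation
$$(\vartheta-1)\left(\vartheta+\tfrac\lambda2\right)Q=Z(\vartheta-\beta_+)(\vartheta-\beta_-)Q,\qquad \beta_\pm=\frac{-\varepsilon\pm\sqrt{2+\varepsilon}}2.\tag{17}$$
For $M>0$ a basis is
$$\begin{aligned}Q_1&=R\;{}_2F_1\!\left(\tfrac{1-\beta_+}{\lambda},\tfrac{1-\beta_-}{\lambda};\tfrac32+\tfrac1\lambda;Z\right),\\ Q_2&=R^{-\lambda/2}\,{}_2F_1\!\left(-\tfrac12-\tfrac{\beta_+}\lambda,-\tfrac12-\tfrac{\beta_-}\lambda;\tfrac12-\tfrac1\lambda;Z\right).\end{aligned}\tag{18}$$
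Equation (15) is regular at turning points of $R$ and continues the solutions through them. The other cases are as follows.

- If $M<0$, then $\kappa=-1$, and one uses any real basis of (17) on $Z>1$.
- If $M=0$ and $\kappa=-1$, then $R=\sqrt k\,|t|$ and $Q_{1,2}=R^{\beta_\pm}$.
- If $M=\kappa=0$, the space-time is flat.

For $\kappa=0$ and $M>0$ the result is an elementary inhomogeneous dust universe:
$$R=t^{\frac{2\omega+2}{3\omega+4}},\quad Q=R\left(A(x)+\frac{B(x)}t\right),\quad \phi=\phi_0t^{\frac2{3\omega+4}},\quad \rho=\frac{2\mu}{3\omega+4}\,\frac{\Phi A}{t(At+B)}.\tag{19}$$
Setting $B=0$ recovers the dust solution of [2]. Thus the non-minimal coupling allows an inhomogeneous branch that is absent in [17].

### 3.2 Model–II: the homogeneous solutions

Put $d\eta=dt/R$ and
$$s=R(u-v),\quad g=R(u+v+f),\quad F=Rf,\quad \psi=R(3u-\omega f)=\tfrac12(3g+3s-\mu F).$$
Since $R^2L[X]=(RX)_\eta+gRX$, equations (8), (9) and (5) read
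$$s_\eta+gs=\kappa,\qquad \psi_\eta+g\psi=\kappa+\tfrac14\left[(g-s)(3g+s)-\mu F^2\right]=\frac{R^2\rho}\Phi.\tag{20}$$

**Theorem 2.** *Choose a function $\psi(s)$ and a smooth real root $g(s)$, with $gs\ne\kappa$, of the quadratic equation*
$$(\kappa-gs)\frac{d\psi}{ds}+g\psi=\kappa+\frac{(g-s)(3g+s)}4-\frac{(3g+3s-2\psi)^2}{4\mu}.\tag{21}$$
*Put $F=(3g+3s-2\psi)/\mu$ and $d\eta=ds/(\kappa-gs)$. Then*
$$\ln\phi=\int F\,d\eta,\quad \ln R=\int\frac{g-s-F}2\,d\eta,\quad \ln\frac QR=\int s\,d\eta,\quad t=\int R\,d\eta\tag{22}$$
*solves (3)–(6). Every homogeneous solution has this form on each interval where $s_\eta\ne0$.*

*Proof.* The first equation of (20) says that $d\eta=ds/(\kappa-gs)$. When $s$ is used as the time coordinate, the second is (21). Equations (22) invert the definitions of $s,g,F$ and $\eta$. Each step is reversible. ∎

Intervals on which $s$ is constant are elementary. If $s\ne0$, then $g=\kappa/s$, and (20) is a Riccati equation for $\psi$ with constant coefficients. If $s=0$, then $\kappa=0$, the function $\psi(\eta)$ is free, and (20) is a quadratic equation for $g$. Formula (22) applies in both cases. These intervals and those of Theorem 2 together are dense in the time domain, so the classification is complete.

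We next give closed-form curved models with a transition to acceleration. Let $\omega\ge18$, $\kappa=\pm1$ and $0<c\le1$. Define constants $F_0,F_1,b$ by
$$\begin{gathered}\mu F_0(2+4c-F_0)=3(1+c)(1+3c),\\ \mu(1-F_0)F_1=(3b+1)(2+c)-2\mu F_0b,\qquad \mu F_1^2=(3b+1)(b-1).\end{gathered}\tag{23}$$
Here $F_0$ is the smaller root of the first equation, and $b$ is chosen with the sign of $\kappa$.

**Proposition 2.** *These constants exist and are real. For $0<\tau<\pi/2$, the functions*
$$\begin{gathered}R=R_0(\sin\tau)^{\frac{b-1-F_1}{2b}}(\cos\tau)^{-\frac{1+c-F_0}{2c}},\qquad Q=R\,(\sin\tau)^{1/b},\\ \phi=\phi_0(\sin\tau)^{F_1/b}(\cos\tau)^{-F_0/c},\qquad dt=R\,d\tau/\sqrt{c|b|}\end{gathered}\tag{24}$$
*solve (3)–(6), with $H>0$ and $\rho>0$ throughout. Near $\tau=0$ one has $q>1$. As $\tau\to\pi/2$, one has $\Sigma\to0$ and $q\to-2c/(1+c-F_0)<0$.*

*Proof.* The left side of the first equation in (23) vanishes at $F_0=0$ and exceeds the right side at $F_0=3(1+c)/\mu$. Hence $0<\mu F_0<3(1+c)\le6$.

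The second equation makes $F_1$ an affine function of $b$, with slope of modulus less than $9/(\mu-6)$. As $\mu\ge39$, the quadratic
$$\Gamma(b)=\mu F_1(b)^2-(3b+1)(b-1)$$
has negative leading coefficient. Also $F_1(-\frac13)>0$, $\Gamma(-\frac13)>0$ and $\Gamma(1)\ge0$. So $\Gamma$ has roots $b_-<-\frac13$ and $b_+\ge1$.

On $[b_-,-\frac13)$ the inequality $\Gamma\ge0$ prevents $F_1$ from vanishing, so $F_1(b_-)>0$. At either root, $3\mu F_1^2=(3b-1)^2-4$, which gives $|F_1|<|3b-1|/10$.

Now put $\zeta=\sqrt{|b|/c}\,\tan\tau$, so that $\zeta_\eta=c\zeta^2+\kappa b$. The functions (24) correspond to
$$s=\kappa/\zeta,\qquad g=(1+c)\zeta+bs,\qquad F=F_0\zeta+F_1s.$$
The first equation of (20) holds identically. In the second, the coefficients of $\zeta^2$, $\kappa$ and $s^2$ give the three equations (23), in that order. Moreover,
$$6RH=3(1+c-F_0)\zeta+(3b-1-3F_1)s,$$
$$\frac{R^2\rho}\Phi=\frac{3(1+c)^2-\mu F_0^2}4\,\zeta^2+\kappa\left[1+\frac{(1+c)(3b-1)-\mu F_0F_1}2\right].$$
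The bounds above make each of the four terms on the right positive.

Finally, $\Sigma=s/(3RH)\to0$ as $\zeta\to\infty$. The identity $R^2\dot H=(RH)_\eta-(Rv)(RH)$ gives the stated limit of $q$ there. It also gives $q\to2+6F_1/(3b-1-3F_1)>1$ as $\zeta\to0$. ∎

By continuity in $c$, every final value of $q$ in $[-1,0)$ occurs. The density $\rho_{de}=3\alpha H^2(1-q)$ is negative in the initial shear-dominated stage and positive whenever $q<1$.

### 3.3 Model–III: barotropic viscous Ricci dark energy

An equation of state fixes the free function of Theorem 2. Take $p_{de}=w\rho_{de}$ with constant $w$, and assume $\xi_0>0$ and $\omega>3$. By (2),
$$P=-3\xi_0H+3H^2(\gamma_0+\gamma_1q),\qquad \gamma_0=\alpha w-\xi_1,\quad\gamma_1=\xi_2-\alpha w.\tag{25}$$

**Lemma.** *Every solution satisfying (25) is homogeneous.*

*Proof.* Otherwise Theorem 1 applies, and $u$ takes an interval of values at each time. By (8), $\dot u+u^2+\lambda vu$ depends only on $t$. So does $P$. Then (25) shows that
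$$\gamma_1(u^2+\lambda vu)+\tfrac13(\gamma_0-\gamma_1)(u^2+4vu)-\xi_0u$$
depends only on $t$. This forces $\gamma_0=-2\gamma_1$ and $\gamma_1(\lambda-4)v=\xi_0$. Hence $v$ is a nonzero constant, which contradicts the equation for $R$ in (14). ∎

Let a prime denote $d/dN$, where $N=\ln(a/a(t_0))$. Put $Y=\Phi H$ and $G=1/\Phi$. Since $(\Phi X)'+3\Phi X=\Phi L[X]/H$, the field equations become
$$\begin{gathered}Y'=Y\left[-3+(1+\nu)\Omega+2K-3\nu\Pi\right],\qquad (Yn)'=-3Yn+\tfrac3\mu Y(\Omega-3\Pi),\\ (Y\Sigma)'=-3Y\Sigma-YK,\qquad (Y^2K)'=2(n+\Sigma-1)Y^2K,\qquad G'=-nG.\end{gathered}\tag{26}$$
Here $\Omega$ is given by (12). Equations (13) and (25) close the system:
$$\Pi=\frac{G(\gamma_0+\gamma_1\hat q)-\xi_0/Y}{\delta},\qquad\delta=1-3\nu\gamma_1G.\tag{27}$$
We shall also use (10) in the form
$$W'=-3W-3Y\Pi,\qquad W=Y\left[(1+\omega)n-1-2\Sigma\right].\tag{28}$$

Let $n_1<n_2$ be the roots of $\omega n^2-6(\omega+1)n+12$. Evaluating this polynomial at $\varepsilon$, $3/\omega$ and $1$ gives
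$$\varepsilon<n_1=\frac{12}{3(\omega+1)+\sqrt{9\omega^2+6\omega+9}}<\frac3\omega<1<n_2.\tag{29}$$

The curve $\mathcal C=\{G=K=\Sigma=0,\ W=\xi_0\}$ is invariant. On it $-\Pi=\xi_0/Y=(1+\omega)n-1$, and (26) reduces to
$$\frac{Y'}Y=-\chi(n-n_1)(n-n_2),\qquad n'=\chi(n-\varepsilon)(n-n_1)(n-n_2),\qquad \chi=\frac{\omega(\omega+1)}{2\mu}.\tag{30}$$
Let $\mathcal P$ be the equilibrium $n=n_1$ on $\mathcal C$.

Finally, put $n_+=(3+\sqrt{9+6\omega})/\omega$ and consider the condition
$$\gamma_0+\gamma_1r\le0\quad\text{for}\quad r=-\frac3{4\omega}\ \text{ and }\ r=2+n_+.\tag{31}$$
It holds, for example, when $\xi_2\le\alpha w$ and $\xi_1\ge\alpha w+3(\alpha w-\xi_2)/(4\omega)$.

**Theorem 3.** *Let $\omega>3$ and $\xi_0>0$.*

*(i) For all $\alpha,w,\xi_1,\xi_2$, the point $\mathcal P$ is a hyperbolic sink. Each solution tending to it exists for all future time and satisfies*
$$a\sim C_1t^{1/n_1},\qquad\phi\sim C_2t,\qquad q\to n_1-1<0,\qquad \Sigma,K\to0,$$
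*with constants $C_1,C_2>0$.*

*(ii) Assume (31) and $\kappa\in\{0,-1\}$. Take any initial data with $H(t_0)>0$ and $\rho(t_0)\ge0$. If $\gamma_1>0$, assume also that $\dot\phi(t_0)\ge0$ and $\Phi(t_0)>3\nu\gamma_1$. Then the solution tends to $\mathcal P$.*

*(iii) Assume (31), and fix initial values of $u,v,\phi,\dot\phi$ allowed in (ii) for $\kappa=0$. The solution with these values and $\kappa=1$ tends to $\mathcal P$ if $R(t_0)$ is large enough.*

*Proof of (i).* Use $(G,K,\Sigma,W,n)$ as coordinates near $\mathcal P$. To first order,
$$G'=-n_1G,\qquad K'=-2(1-n_1)K,\qquad \Sigma'=-3\Sigma-K,\qquad W'=-3(W-\xi_0)+O(G).$$
The linearization is therefore triangular. By (30), its last eigenvalue is $\chi(n_1-\varepsilon)(n_1-n_2)<0$. All five eigenvalues are negative, and convergence is exponential in $N$.

It follows that $Ge^{n_1N}$ has a positive limit. Since $H=YG$, the time $t=\int dN/H$ is asymptotic to a positive multiple of $e^{n_1N}$. The stated asymptotics follow, using $q=n-1-Y'/Y$.

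*Proof of (ii).* Here $K\ge0$. We write $C$ for positive constants that depend on the solution.

*Step 1: global existence.* While $\Omega\ge0$, equation (12) confines $(n,\Sigma,K)$ to a compact set, with $-1<n\le n_+$. Also
$$2+n_+\ \ge\ \hat q\ \ge\ 2+n-2(\Omega+K)\ \ge\ \frac\omega3n^2-n\ \ge\ -\frac3{4\omega}.$$
Thus (27) and (31) give $-Y\Pi\ge\xi_0/\delta>0$ as long as $\delta>0$. Then $\rho'=-3(\rho+P)$ is positive at $\rho=0$, so $\Omega\geq0$ persists. By (26), $Yne^{3N}$ increases.

If $\gamma_1>0$, it follows that $n\ge0$, so $G$ does not increase and $\delta\ge\delta(t_0)>0$. If $\gamma_1\le0$, then $\delta\ge1$. In both cases $n>-1$ gives $G,\delta\le Ce^N$. Hence
$$-3Y+3\nu\xi_0/\delta\ \le\ Y'\ \le\ Ce^N(1+Y).$$
The solution therefore exists for all $N\ge0$, and $Y\ge C^{-1}e^{-N}$.

The monotonicity of $Yne^{3N}$ now gives $n\ge-Ce^{-2N}$. So $G$ has a finite limit $G_\infty\ge0$. Then $\delta$ is bounded, and the lower bound on $Y'$ keeps $Y$ bounded away from zero.

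*Step 2: $G_\infty=0$.* The variables $(n,\Sigma,K,G,1/Y)$ stay in a compact set on which their vector field is smooth. The limit set of the orbit is therefore nonempty, compact and invariant.

Suppose that $G_\infty>0$. Since $G'=-nG$, we have $n=0$ on the limit set. The equation for $n$ then gives $\Omega-3\Pi=0$ there. As $\Omega\ge0\ge\Pi$, both vanish, and
$$Y'/Y=-3+2(1-\Sigma^2)\le-1$$
on the limit set. This forces $Y\to0$, contradicting Step 1.

*Step 3: isotropization.* Since $G\to0$, equation (27) gives $-Y\Pi=\xi_0+o(1)(1+Y)$. By (12), $(1+\nu)\Omega+2K\le2+3/\omega$. Hence
$$Y'\le-\left(1-3/\omega+o(1)\right)Y+C,$$
and $Y$ is bounded. Therefore $-Y\Pi\to\xi_0$. Equations (28) and (26) give $W\to\xi_0$ and $\liminf Y\ge\nu\xi_0$.

The quantity $Y\Sigma e^{3N}$ does not increase, so $\limsup\Sigma\le0$. From $n=\varepsilon(1+2\Sigma+W/Y)$ we get
$$\limsup n\le\varepsilon(1+1/\nu)=3/\omega<1.$$
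By (26), $Y^2K\to0$ exponentially, and then $Y\Sigma\to0$. Thus $K,\Sigma\to0$.

*Step 4: convergence.* The limit set is now a compact invariant subset of $\mathcal C$ with $\varepsilon<n\le3/\omega$. On $(\varepsilon,n_2)$, equation (30) shows that $n'$ has the sign of $n_1-n$. Every backward orbit other than $n=n_1$ therefore leaves each compact subinterval. So the limit set is $\{\mathcal P\}$.

*Proof of (iii).* The basin of a sink is open, and by (ii) it contains the given data with $K=0$. The data with $\kappa=1$ approach these as $R(t_0)\to\infty$. ∎

## 4 Analysis of geometrical parameters

- **Deceleration parameter of Model–I.** Here $\Pi=-K$, so (13) gives
$$q=2+n-(1+\nu)(\Omega+K)-(1+2\nu)K.$$
By (12), $\Omega+K\le1+n$ and $\nu(\Omega+K)\le\frac12$. Hence $q\ge\frac12$ for $\kappa=0,1$ wherever $H\neq0$.

  For $\kappa=-1$, a solution that lasts forever has $R\sim\sqrt k\,t$. The point $R=\infty$ is a regular singular point of the equation for $Q$, with exponents $\beta_\pm\in(-2,1)$. Along each world line, therefore, $q\to(1-\beta)/(2+\beta)>0$, where $\beta$ is one of these exponents. Thus *late-time acceleration forces homogeneity, for every equation of state.*

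- **Transition in Model–III.** Let $\xi_1=\xi_2=\alpha w$ with $0<w\le1$. Then $\gamma_0=\gamma_1=0$, and (30) holds on $\{K=\Sigma=0,\ W=\xi_0\}$ for every $G$. Put $n_0=\varepsilon$ and $1/e_i=\chi\prod_{j\ne i}(n_i-n_j)$. For $\varepsilon<n<n_1$, partial fractions give
$$\begin{gathered}a=a_0\prod_{i=0}^2|n-n_i|^{e_i},\qquad \phi=\phi_0\prod_{i=0}^2|n-n_i|^{n_ie_i},\\ H=\frac{\varepsilon\xi_0}{\Phi\,(n-\varepsilon)},\qquad q=n-1+\chi(n-n_1)(n-n_2).\end{gathered}\tag{32}$$
We have $dq/dn=1+(\omega+1)(\omega n-3\omega-3)/\mu<-\omega$. So $q$ falls monotonically from the dust value $(1+\varepsilon)/2$ to $n_1-1$.

  Start at any point of (32) with $q>0$, and choose $\phi_0$ so that $\Phi\ge2\alpha$ there. Since $\Omega>1$ and $\Phi$ increases, at all later times
$$\frac{\rho_{de}}{3\alpha H^2}=1-q>\frac{1-\varepsilon}2,\qquad \frac{\rho_m}{3\Phi H^2}=\Omega-\alpha G(1-q)>\frac{n_1}2.$$
Also $\xi=\xi_0+\alpha wH(1-q)>0$.

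  Nearby orbits stay uniformly close for all $N\ge0$, by continuous dependence and Theorem 3(i). The zero of $q$ is simple, so it persists. Hence *for each $\kappa=0,\pm1$, an open set of anisotropic initial data gives exactly one transition to acceleration, with $\rho_m,\rho_{de},\xi>0$ for all $t\geq t_0$.*

- **Anisotropy parameter.** The mean anisotropy is $\mathcal A_h=2\Sigma^2$. It tends to zero in Proposition 2 and Theorem 3.

  For $\kappa\le0$ this is unavoidable. Suppose that $H>0$, $\rho\ge0$ and $q\le q_0<0$ at all late times. For any equation of state, (26) gives
$$\Sigma'=-(2+n-q)\Sigma-K,\qquad K'=2(q+\Sigma)K,$$
with $2+n-q>1$ and $K\ge0$. These imply in turn that $\limsup\Sigma\le0$, that $K\to0$, and that $\Sigma\to0$.

- **Jerk and statefinder parameters.** The jerk is $j=q(1+2q)-q'$. Near $\mathcal P$, $q$ is a smooth function of the state, so $q'\to0$. The statefinder pair [21] therefore satisfies
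$$\left(j,\ \frac{j-1}{3(q-\frac12)}\right)\longrightarrow\left((1-n_1)(1-2n_1),\ \tfrac23n_1\right).$$
For $\omega>4\times10^4$, equation (29) gives $n_1<7.5\times10^{-5}$. The limit is then very close to the $\Lambda$CDM point $(1,0)$.

- **EoS parameter.** At $\mathcal P$ one has $P/\rho=-1+n_1/3$, independently of $\alpha,w,\xi_0,\xi_1,\xi_2$. The constant part of the viscosity supplies this negative pressure. Both densities are eventually positive. The ratio $\rho_{de}/\rho$ decays as $1/t$, because energy passes to the matter component.

  Under Theorem 3(ii) there is no Big Rip, however large $\xi_1$ is. This differs from general relativity, where $\Phi$ is constant. There the flat isotropic model with $\gamma_1=0$ obeys
$$2\dot H=3H^2(-\gamma_0/\Phi-1)+3\xi_0H/\Phi,$$
and $H$ diverges in finite time if $\xi_1-\alpha w>\Phi$.

- **Stability analysis.** In Model–III the squared sound speed is $v_s^2=\dot p_{de}/\dot\rho_{de}=w$. Condition (31) can be met for every $w\in(0,1]$. These models pass the test $v_s^2>0$ used in [19] at all times, and Theorem 3 makes them nonlinearly stable within the class (1). Neither statement concerns general perturbations, for which first-order viscous theories have known instabilities [22].

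## 5 Conclusions

We have found all VRDE solutions of BDT in Ruban's space-time with $\phi=\phi(t)$ and $\omega>0$. The inhomogeneous solutions form a single explicit class, and none accelerates at late times. The homogeneous solutions follow from quadratures. They include closed-form transitions to acceleration for $\kappa=\pm1$, which are impossible under the two assumptions of [19].

With a barotropic equation of state, acceleration and isotropy follow from the dynamics. For $\omega>3$ and $\kappa\le0$, Theorem 3(ii) places no smallness condition on the initial shear or curvature. For every $\kappa$, an open set of solutions has a single transition, positive densities, positive viscosity and $0<v_s^2\le1$. The final expansion law depends only on $\omega$.

We have not treated spatially varying scalar fields or the dynamics for $\kappa=1$ with large initial curvature, and we have made no fit to observational data.
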